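\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ob}{Observation}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\begin{document}

\title{Transversals in $5$-Uniform Hypergraphs: the Tuza Constant $c_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tuza constant $c_k$ is the least number $c$ such that every $k$-uniform hypergraph with $n$ vertices and $m$ edges has a transversal of size at most $c(n+m)$. The values of $c_k$ for $k \le 4$ date from the early 1990s, and no further value has been published since. We prove that $c_5 = 3/16$. Neither linearity nor a degree condition is assumed, and the proof uses no computer. The result is deduced from a stronger, differently weighted inequality for connected $\tau$-critical hypergraphs. It also yields the sharp bound on the domination number of a $6$-uniform hypergraph, and the method gives a two-parameter family of exact Tur\'an numbers.
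\end{abstract}

\section{Introduction}

This paper concerns the number of vertices needed to meet all edges of a uniform hypergraph. A \emph{hypergraph} $H$ has a finite vertex set $V(H)$ and a finite multiset $E(H)$ of nonempty subsets of $V(H)$, its \emph{edges}. We write $n(H)=|V(H)|$ and $m(H)=|E(H)|$. If all edges have $k$ vertices, then $H$ is \emph{$k$-uniform}. If no two edges share more than one vertex, then $H$ is \emph{linear}.

We denote by $E_H(v)$, or $E(v)$, the set of edges containing a vertex $v$. The \emph{degree} of $v$ is $d_H(v)=|E_H(v)|$. The maximum degree is $\Delta(H)$, and $n_i(H)$ is the number of vertices of degree $i$. Connectivity and components have their usual meaning. For $Z\subseteq E(H)$, we obtain $H-Z$ by deleting the edges in $Z$ and then all vertices that lie in no remaining edge. We abbreviate $H-\{e\}$ to $H-e$.

A \emph{transversal} of $H$ is a set of vertices meeting every edge. The least size of a transversal is the \emph{transversal number} $\tau(H)$, and a transversal of that size is a \emph{$\tau(H)$-transversal}. The hypergraph $H$ is \emph{$\tau$-critical} if $\tau(H-e)=\tau(H)-1$ for every edge $e$.

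\section{Motivation}

Tuza~\cite{Tu} asked for the value of
\[
c_k=\sup_H \frac{\tau(H)}{n(H)+m(H)},
\]
where $H$ ranges over all $k$-uniform hypergraphs. The first three cases and the asymptotic behaviour were found soon after the question was raised.

\begin{thm}[\cite{ChMc,ErTu,LaCh,Tu}]
$c_2=1/3$, $c_3=1/4$ and $c_4=2/9$.
\end{thm}

\begin{thm}[\cite{Al}]
$c_k=(1+o(1))\ln(k)/k$ as $k\to\infty$.
\end{thm}

Henning and Yeo~\cite{HeYe} studied the same ratio for linear hypergraphs. They showed that its supremum still has order $\ln(k)/k$, and they settled the case $k=4$ by a long structural argument.

\begin{thm}[\cite{HeYe}]\label{t:HY}
Every $4$-uniform linear hypergraph with $n$ vertices and $m$ edges has transversal number at most $(n+m)/5$.
\end{thm}

For $k=5$ the supremum has been unknown both with and without linearity. The lower bound $c_5\ge 3/16$ comes from the ten triples
\[
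123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246
\]
of the $2$-$(6,3,2)$ design. Let $H_{10}$ have these triples as its vertices and, for each $i\in\{1,\dots,6\}$, an edge consisting of the five triples that contain $i$. No two of the triples are disjoint, so no two of them cover $\{1,\dots,6\}$, whereas $123$, $145$ and $126$ do. Hence $n(H_{10})=10$, $m(H_{10})=6$ and $\tau(H_{10})=3$.

Upper bounds for $5$-uniform hypergraphs were proved by Dorfling and Henning~\cite{DoHe} and by Eustis, Henning and Yeo~\cite{EuHeYe}; see Lu and Wang~\cite{LuWa} for the state of the problem for small $k$. The degree-sequence bound of~\cite{EuHeYe} is the strongest published one that we know. For $4$-regular hypergraphs it gives the ratio $26/135\approx 0.1926$, against $3/16=0.1875$. Thus the first open case of Tuza's question is the following.

\begin{prob}\label{p:c5}
Determine $c_5$.
\end{prob}

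\section{Main Results}

Our main result solves Problem~\ref{p:c5}. Its proof is completed in Section~\ref{S:main}.

\begin{thm}\label{t:main}
If $H$ is a $5$-uniform hypergraph with $n$ vertices and $m$ edges, then
\[
\tau(H)\le \frac{3}{16}(n+m).
\]
Equality holds for $H_{10}$, and so $c_5=3/16$.
\end{thm}

Along the way we obtain a companion bound, which is stronger when $m<3n/5$.

\begin{thm}\label{t:sparse}
If $H$ is a $5$-uniform hypergraph with $n$ vertices and $m$ edges, then $18\tau(H)\le 3n+4m$.
\end{thm}

The obstacle to proving Theorem~\ref{t:main} by induction is a vertex of degree $4$. Putting it in the transversal lowers $n+m$ by as little as $5$, which is less than $16/3$. We therefore work with the expression $256\tau-44n-53m$, for which this step costs nothing, since $44+4\cdot 53=256$. This expression is unbounded on general hypergraphs. We show that it is at most $10$ on connected $\tau$-critical hypergraphs of maximum degree $4$ (Theorem~\ref{t:key}), and this is enough.

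Several ingredients come from earlier work. Lemma~\ref{l:gallai} is the hypergraph form of a theorem of Gallai~\cite{Ga}; see Stehl\'{\i}k~\cite{St} and Seb\H{o}~\cite{Se}. Henning and Yeo~\cite{HeYe} apply Hall's theorem to match edges with special subhypergraphs, and they add auxiliary edges to force a transversal through a prescribed set. The closest work is Campbell's recent solution~\cite{Ca} of a problem of Erd\H{o}s and Tuza on connected $4$-uniform hypergraphs. It contains a version of Lemma~\ref{l:hall} with all capacities equal to $1$, and a two-edge construction of the kind used in Lemma~\ref{l:gadget}. A related use of Hall's theorem occurs in~\cite{HeLoYe}. Our contribution is the pair of potentials in Section~\ref{S:pot} and the inductions that bound them.

Section~\ref{S:app} gives two applications. Section~\ref{S:key} contains the proofs of Theorems~\ref{t:main} and~\ref{t:sparse}, and Section~\ref{S:close} records what remains open.

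\section{Applications}\label{S:app}

\subsection{Application 1}

A set $D$ of vertices is \emph{dominating} if every vertex outside $D$ shares an edge with a vertex of $D$. The least size of such a set is denoted by $\gamma(H)$. The reduction in the next proof is due to Bujt\'as, Henning and Tuza~\cite{BuHeTu}.

\begin{thm}
If $H$ is a $6$-uniform hypergraph with $n$ vertices, none of them isolated, then $\gamma(H)\le 3n/16$. This bound is sharp.
\end{thm}

\begin{proof}
Choose a minimal family of edges covering $V(H)$. Each member has a vertex that lies in no other member; delete one such vertex from each. The result is a $5$-uniform hypergraph $H'$ with $n(H')+m(H')=n$, and every transversal of $H'$ dominates $H$. Theorem~\ref{t:main} gives the bound. Adding a new vertex of degree $1$ to each edge of $H_{10}$ gives an example with $n=16$ and $\gamma=3$.
\end{proof}

\subsection{Application 2}

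The Tur\'an number $T(n,s,5)$ is the least number of edges in a $5$-uniform hypergraph on $n$ vertices in which every $s$-set contains an edge, that is, in which $\tau\ge n-s+1$.

\begin{thm}
For $5\le s\le n$ we have $T(n,s,5)\ge \frac{16}{3}(n-s+1)-n$. For all nonnegative integers $a$ and $b$, not both zero,
\[
T(8a+10b,\;6a+7b+1,\;5)=3a+6b.
\]
\end{thm}

\begin{proof}
The first statement restates Theorem~\ref{t:main}. The lower bound in the second follows from Theorem~\ref{t:sparse} with $\tau\ge 2a+3b$. It is attained by the disjoint union of $b$ copies of $H_{10}$ and $a$ copies of the hypergraph with edges $12345$, $12367$ and $45678$.
\end{proof}

\section{Key Theorem}\label{S:key}

In Sections~\ref{S:atoms}--\ref{S:four}, all hypergraphs are $5$-uniform and have no isolated vertices.

\subsection{Atoms and Cuts}\label{S:atoms}

An \emph{atom} is a connected $\tau$-critical hypergraph with at least one edge. A hypergraph $K$ \emph{absorbs} the sets $X_1,\dots,X_t$ if some $\tau(K)$-transversal meets all of them. These sets need not be contained in $V(K)$. If $x$ is a vertex of an atom $K$, then $\tau(K-E(x))=\tau(K)-1$, which gives the following.

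\begin{ob}\label{o:one}
Every vertex of an atom $K$ lies in a $\tau(K)$-transversal. Hence $K$ absorbs any single set that meets $V(K)$.
\end{ob}

Let $H$ be an atom. A set $Z\subseteq E(H)$ is a \emph{cut} if $\tau(H-Z)=\tau(H)-1$, every component of $H-Z$ is an atom, and some vertex of $H$ is not in $H-Z$. The components $K_1,\dots,K_j$ of $H-Z$ are the \emph{parts} of the cut. We write $I=V(H)\setminus V(H-Z)$ and call its elements \emph{inner} vertices. The \emph{weight} of an edge $z\in Z$ on a part $K$ is $|z\cap V(K)|$.

\begin{ob}\label{o:cut}
Let $H$ be an atom.
\begin{enumerate}
\item[\rm(a)] For every vertex $x$, some cut contains $E(x)$.
\item[\rm(b)] If two distinct vertices $x,y$ lie in no common $\tau(H)$-transversal, then some cut contains $E(x)\cup E(y)$.
\item[\rm(c)] The edges of a cut cannot be distributed among its parts so that each part absorbs the edges it receives.
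\end{enumerate}
\end{ob}

\begin{proof}
In (a) and (b), deleting the stated edges lowers $\tau$ by exactly $1$. Continue to delete edges for as long as $\tau$ does not drop again. What remains is $\tau$-critical, so its components are atoms. A distribution as in (c) would give a transversal of $H$ of size $\sum_i\tau(K_i)=\tau(H)-1$.
\end{proof}

We use Observations~\ref{o:one} and~\ref{o:cut}(c) constantly and without further reference. For example, if $Z=\{z_1,z_2,z_3\}$ has two parts and $z_3$ meets $K_2$, then $K_1$ does not absorb $z_1,z_2$.

\begin{lem}\label{l:hall}
Let $Z$ be a cut of an atom $H$. Give each part $K_i$ a capacity $\kappa_i\in\{1,2\}$, where $\kappa_i=2$ is allowed only if $K_i$ absorbs any two edges of $Z$ that meet it. Then, for every nonempty $J\subseteq\{1,\dots,j\}$, more than $\sum_{i\in J}\kappa_i$ edges of $Z$ meet $\bigcup_{i\in J}V(K_i)$. In particular, every part is met by at least two edges of $Z$, and $j\le\sum_i\kappa_i\le |Z|-1$.
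\end{lem}

\begin{proof}
Form a bipartite graph with $\kappa_i$ copies of each $K_i$ on one side and $Z$ on the other, joining each copy to the edges that meet it. Suppose that some nonempty set $\mathcal J$ of copies has a neighbourhood $N$ with $|N|\le|\mathcal J|$, and choose $\mathcal J$ minimal. Since $H$ is connected, $N\neq\emptyset$. Together with minimality, this shows that $|N|=|\mathcal J|$ and that Hall's condition holds for $\mathcal J$. So $\mathcal J$ can be matched onto $N$.

The parts with a copy in $\mathcal J$ are components of $H-N$, and each absorbs the edges matched to its copies. Hence $\tau(H)=\tau(H-N)$, which is impossible because $H$ is $\tau$-critical.
\end{proof}

Put $f(H)=m(H)-2\tau(H)$. For a cut $Z$ of an atom $H$ we have
\begin{equation}\label{e:f}
f(H)=|Z|-2+\sum_{i=1}^j f(K_i).
\end{equation}

\begin{lem}[\cite{Ga,Se,St}]\label{l:gallai}
Every atom $H$ satisfies $f(H)\ge-1$, with equality if $\Delta(H)\le2$.
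\end{lem}

\begin{proof}
The inequality follows by induction on $m(H)$ from~\eqref{e:f} and $j\le|Z|-1$. If $\Delta(H)\le 2$ and $e\in E(H)$, then $m(H)-1\le2\tau(H-e)=2\tau(H)-2$.
\end{proof}

Call an edge of a cut \emph{heavy} on a part if its weight there is at least $2$.

\begin{lem}\label{l:heavy}
Let $Z$ be a cut with $|Z|\in\{3,4\}$ and $|Z|-1$ parts. Suppose that every edge of $Z$ has at least $|Z|$ vertices that are not inner. Then some part fails to absorb two edges that are heavy on it.
\end{lem}

\begin{proof}
Every edge of $Z$ is heavy on some part, so we may assume that two edges $x,y$ are heavy on $K_1$.

Let $Z=\{x,y,z\}$. If $z$ meets $K_2$, then $K_1$ does not absorb $x,y$. Otherwise $z$ is heavy on $K_1$, and $x$ meets $K_2$ by Lemma~\ref{l:hall}. Then $K_1$ does not absorb $y,z$.

Now let $Z=\{x,y,z,z'\}$. If $z,z'$ can be matched with $K_2,K_3$ so that each edge meets its part, then $K_1$ does not absorb $x,y$. Otherwise, up to symmetry, one of two cases occurs.

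In the first case $z$ meets neither $K_2$ nor $K_3$, and so it is heavy on $K_1$. By Lemma~\ref{l:hall}, $z'$ meets one of these two parts, say $K_2$, and $K_3$ is met by $x$ or $y$, say by $x$. Then $K_1$ does not absorb $y,z$.

In the second case $z$ and $z'$ both meet $K_2$ and both miss $K_3$. By Lemma~\ref{l:hall}, $x$ and $y$ meet $K_3$. If one of $z,z'$ is heavy on $K_1$, then $K_1$ does not absorb that edge together with $y$. If neither is, then both are heavy on $K_2$, and $K_2$ does not absorb them.
\end{proof}

\subsection{Two Potentials}\label{S:pot}

Let $b(H)$ be the number of edges that contain at least two vertices of degree $1$, and let
\[
F(H)=2n_1(H)+n_2(H)=\sum_{x\in V(H)}\max\{3-d_H(x),0\}.
\]
We define
\begin{align*}
\varphi(H)&=17\tau(H)-2n(H)-5m(H)+b(H),\\
\psi(H)&=256\tau(H)-44n(H)-53m(H)+F(H)+10\,b(H).
\end{align*}
If $\Delta(H)\le3$, then $F=3n-5m$, and direct substitution gives
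\begin{equation}\label{e:id}
6\varphi=m-4F-51f+6b\qquad\text{and}\qquad \psi=10\varphi-7F-43f .
\end{equation}

For a part $K$ of a cut $Z$ of $H$, we define $\varphi_H(K)$ and $\psi_H(K)$ by the same formulas as $\varphi(K)$ and $\psi(K)$, except that the terms $b$ and $F$ are computed from the degrees in $H$. Let $\ell(K)$ be the number of vertices of $K$ that lie in an edge of $Z$ and have degree at most $2$ in $K$. Then
\begin{equation}\label{e:rel}
\varphi_H(K)\le\varphi(K)\qquad\text{and}\qquad\psi_H(K)\le\psi(K)-\ell(K).
\end{equation}
Let $b_Z$ be the number of edges of $Z$ with at least two vertices of degree $1$ in $H$. Such vertices are inner. From the definitions,
\begin{align}
\varphi(H)&=17-5|Z|-2|I|+b_Z+\sum_{i}\varphi_H(K_i),\label{e:phi}\\
\psi(H)&=256-53|Z|-44|I|+\sum_{x\in I}\max\{3-d_H(x),0\}+10\,b_Z+\sum_i\psi_H(K_i).\label{e:psi}
\end{align}

We say that the part $K$ \emph{rejects} $(w_1,\dots,w_t)$ if it fails to absorb some sets $X_1,\dots,X_t\subseteq V(K)$ with $|X_i|\ge w_i$, where $X_i$ is contained in the union of the edges in a set $Z_i\subseteq Z$, and $Z_1,\dots,Z_t$ are pairwise disjoint. The next lemma turns a rejection into an atom of larger potential.

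\begin{lem}\label{l:gadget}
Let $K$ be a part of a cut of an atom $H$, and suppose that $K$ rejects one of the patterns $(w_1,\dots,w_t)$ in Table~\ref{tab}. If $t=3$, suppose also that $K$ does not reject $(3,3)$. Then there is an atom $G$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $m(G)=m(K)+t$ and $\Delta(G)\le\max\{\Delta(H),3\}$.
\item[\rm(b)] Some two distinct vertices of $G$ lie in no common $\tau(G)$-transversal.
\item[\rm(c)] $\varphi(G)-\varphi_H(K)$ and $\psi(G)-\psi_H(K)$ are at least the values in Table~\ref{tab}.
\end{enumerate}
\end{lem}

\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}\hline
pattern & $(2,2)$ & $(2,3)$ & $(2,4)$ & $(3,3)$ & $(3,3,3)$ & $(3,3,4)$\\ \hline
degrees of the new vertices & $2,2,2$ & $2,2,1$ & $2,1,1$ & $2,2$ & $3,3$ & $3,2$\\ \hline
$\varphi(G)-\varphi_H(K)$ & $1$ & $1$ & $2$ & $3$ & $-2$ & $-2$\\ \hline
$\psi(G)-\psi_H(K)$ & $21$ & $22$ & $33$ & $64$ & $9$ & $10$\\ \hline
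\end{tabular}
\caption{The gains in Lemma~\ref{l:gadget}.}\label{tab}
\end{table}

\begin{proof}
Shrink the sets $X_i$ so that $|X_i|=w_i$. Take new vertices $u_1,\dots,u_{5-w_1}$, and form $G$ from $K$ by adding the $t$ edges $X_i\cup\{u_1,\dots,u_{5-w_i}\}$. Then $G$ is connected and $5$-uniform.

All new edges contain $u_1$, and $K$ does not absorb $X_1,\dots,X_t$. Thus $\tau(G)=\tau(K)+1$. For $e\in E(K)$ we have $\tau(G-e)\le\tau(K-e)+1=\tau(K)$. Deleting a new edge also lowers $\tau$, because $K$ absorbs any $t-1$ of the sets $X_i$. So $G$ is an atom.

Since the sets $Z_i$ are disjoint, $d_G(x)\le d_H(x)$ for all $x\in V(K)$, and (a) follows. Every edge through $u_2$ contains $u_1$, which gives (b). For (c), the old vertices and edges contribute to $F(G)$ and $b(G)$ at least as much as they do with their degrees in $H$. The degrees of the new vertices are listed in the table, and for the pattern $(2,4)$ one new edge counts towards $b(G)$. The entries follow by substitution. For instance, the last row has $256-106-132+5+10=33$ for $(2,4)$.
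\end{proof}

\subsection{Atoms of Maximum Degree at Most Three}

\begin{thm}\label{t:three}
If $H$ is an atom with $\Delta(H)\le3$, then $\varphi(H)\le3$.
\end{thm}

\begin{proof}
Let $H$ be a counterexample with the fewest edges. A single edge has $\varphi=3$, so $m=m(H)\ge2$. If $\Delta(H)\le2$, then $m=2\tau-1\ge3$ by Lemma~\ref{l:gallai}, and $2n=5m+n_1$. So $n_1$ is odd, $b\le n_1/2$, and $\varphi=(17-3m)/2-n_1+b\le3$. Hence $H$ has a vertex $v$ of degree $3$. Let $Z$ be a cut containing $E(v)$.

By minimality and~\eqref{e:rel}, every part has $\varphi_H(K_i)\le3$. By minimality and Lemma~\ref{l:gadget}, every part $K$ satisfies
\begin{equation}\label{e:R3}
\varphi_H(K)\le 2,\ 1,\ 0\quad\text{if $K$ rejects }(2,2),\ (2,4),\ (3,3),\text{ respectively.}
\end{equation}
Since $v\in I$, we have $b_Z\le(|I|-1)/2$. Thus $\varepsilon=2|I|-b_Z$ equals $2$ if $|I|=1$, equals $4$ if $|I|=2$, and is at least $5$ otherwise. By~\eqref{e:phi},
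\[
4\le\varphi(H)\le17-5|Z|-\varepsilon+3j .
\]
As $|Z|\ge3$ and $j\le|Z|-1$, this forces $j=|Z|-1$ and $(|Z|,|I|)\in\{(3,1),(3,2),(4,1)\}$. In the last two cases~\eqref{e:phi} also forces $\varphi_H(K_i)=3$ for every part, contrary to Lemma~\ref{l:heavy} and~\eqref{e:R3}.

So $Z=\{z_1,z_2,z_3\}$ and $I=\{v\}$, and $\varphi_H(K_1)+\varphi_H(K_2)\ge4$. In particular both terms are positive. Let $z_1,z_2,z_3$ have weights $p\ge q\ge r$ on $K_1$, and hence weights $4-p,4-q,4-r$ on $K_2$. By Lemma~\ref{l:hall}, $1\le q\le3$. Thus $z_1$ meets $K_1$ and $z_3$ meets $K_2$. It follows that $K_1$ does not absorb $z_1,z_2$ and that $K_2$ does not absorb $z_2,z_3$.

Neither part rejects $(3,3)$, so $q=2$. Then both parts reject $(2,2)$, and so $\varphi_H(K_1)=\varphi_H(K_2)=2$. Hence neither part rejects $(2,4)$, which gives $p\le3$ and $r\ge1$. Now every edge of $Z$ meets both parts, so neither part absorbs two edges of $Z$. In particular, no vertex of a part lies in two edges of $Z$. The sets $z_1\cup z_2$ and $z_3$ show that $K_1$ rejects $(2,4)$ if $r=2$, and that $K_2$ rejects $(3,3)$ if $r=1$. Both contradict~\eqref{e:R3}.
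\end{proof}

By Theorem~\ref{t:three} and Lemma~\ref{l:gadget}, statement~\eqref{e:R3} holds for every cut of every atom with maximum degree at most $3$. By Theorem~\ref{t:three} and~\eqref{e:id}, such an atom also satisfies the following.
\begin{equation}\label{e:odd}
\text{If } f=-1,\text{ then } m\le4F-33,\text{ and hence } F\ge9 .
\end{equation}

\subsection{Special Atoms}

An atom $K$ is \emph{special} if $\Delta(K)\le3$ and $\psi(K)\ge11$. We do not need to know whether special atoms exist. The next two lemmas contain all the information we use about them.

\begin{lem}\label{l:special}
A special atom satisfies
\[
f=0,\qquad F\le2,\qquad b=0,\qquad \psi\le30-7F,\qquad m=6\varphi+4F\ge12+4F.
\]
If $F=2$, then $\varphi=3$.
\end{lem}

\begin{proof}
By~\eqref{e:id} and Theorem~\ref{t:three}, $11\le\psi\le30-7F-43f$. This excludes $f\ge1$ and, by~\eqref{e:odd}, also $f=-1$. So $f=0$ and $F\le2$. Then $n_1\le1$, and so $b=0$. The remaining assertions follow from~\eqref{e:id} and $10\varphi\ge11+7F$.
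\end{proof}

\begin{lem}\label{l:two}
Let $K$ be a special atom.
\begin{enumerate}
\item[\rm(a)] Every cut of $K$ with at least three edges has exactly three edges, one part and one inner vertex.
\item[\rm(b)] Any two vertices of $K$ lie in a common $\tau(K)$-transversal.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m$, $F$ and $\varphi$ for the parameters of $K$.

(a) Let $Z$ be a cut with $|Z|\ge3$, and put $F_i=F(K_i)$. Since $F=3n-5m$,
\begin{equation}\label{e:F}
\sum_iF_i=F+5|Z|-3|I| .
\end{equation}
As $\Delta(K)\le3$, the total weight of $Z$ on $K_i$ is at most $F_i$. In particular $F_i\ge2$ by Lemma~\ref{l:hall}. By~\eqref{e:f} and Lemma~\ref{l:gallai}, at least $|Z|-2$ parts have $f=-1$, and each of these has $F_i\ge9$ by~\eqref{e:odd}. Thus $9(|Z|-2)\le5|Z|-1$, and so $|Z|\le4$.

Suppose that all parts have $f=-1$. Then $j=|Z|-2$, and~\eqref{e:odd} and~\eqref{e:F} give
\[
12+4F\le m\le|Z|+4(F+5|Z|-3|I|)-33(|Z|-2).
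\]
Hence $|Z|+|I|\le4$, which is the assertion.

It remains to exclude the case in which $|Z|-2$ parts have $f=-1$ and one further part has $f=0$. If $|Z|=4$, then $\sum_iF_i\ge20$, contrary to~\eqref{e:F}. So $|Z|=3$, and we may assume that $f(K_1)=-1$ and $f(K_2)=0$. By~\eqref{e:F},
\[
2\le F_2\le8-3|I| .
\]
Put $\varphi_i=\varphi_K(K_i)$. As $b(K)=0$, the term $b$ contributes nothing to $\varphi_i$, and so $6\varphi_2=m(K_2)-4F_2$ by~\eqref{e:id}. Also $m(K_2)\le m-4\le6\varphi+4$. Combining these facts with~\eqref{e:phi}, we obtain
\begin{equation}\label{e:split}
\varphi_1+2-2|I|=\varphi-\varphi_2\ge\tfrac23(F_2-1)>0 .
\end{equation}
Let $p\ge q\ge r$ be the weights on $K_2$, so that $p+q+r\le F_2\le5$. The edge of weight $p$ meets $K_2$. Hence $K_1$ does not absorb the other two edges, whose weights on $K_1$ are at least $5-|I|-q$ and $5-|I|-r$. There are four possibilities.
\begin{itemize}
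\item $|I|=2$. Then $F_2=2$ and $q\le1$, so $K_1$ rejects $(2,2)$ and $\varphi_1\le2$.
\item $|I|=1$ and $q\le1$. Then $K_1$ rejects $(3,3)$ and $\varphi_1\le0$.
\item $|I|=1$, $q=2$ and $F_2=4$. Then $r=0$, so $K_1$ rejects $(2,4)$ and $\varphi_1\le1$.
\item $|I|=1$, $q=2$ and $F_2=5$. Then $K_1$ rejects $(2,2)$ and $\varphi_1\le2$.
\end{itemize}
Each of them contradicts~\eqref{e:split}.

(b) Suppose that the distinct vertices $x,y$ lie in no common $\tau(K)$-transversal. By Observation~\ref{o:cut}(b), some cut has both as inner vertices, and by (a) this cut has at most two edges. Since $F\le2$, it follows that $E(x)=E(y)=\{z,z'\}$ for two distinct edges $z,z'$, that $F=2$, and that all other vertices have degree $3$. By Lemma~\ref{l:special}, $\varphi=3$.

Choose $v\in z\setminus\{x,y\}$. By (a), $K'=K-E(v)$ is an atom containing every vertex except $v$. As $x\in V(K')$, the edge $z'$ belongs to $K'$, and its vertices $x,y$ have degree $1$ there. Hence $\varphi(K')\ge\varphi-17+2+15+1=4$, contrary to Theorem~\ref{t:three}.
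\end{proof}

\subsection{Key Theorem}\label{S:four}

\begin{thm}\label{t:key}
If $H$ is an atom with $\Delta(H)=4$, then $\psi(H)\le10$.
\end{thm}

\begin{proof}
Let $H$ be a counterexample with the fewest edges, so that $\psi(H)\ge11$. Every atom with fewer edges and maximum degree at most $4$ either has $\psi\le10$, or is special and has $\psi\le30$.

Let $v$ be any vertex of degree $4$, and let $Z$ be a cut containing $E(v)$. Give each special part capacity $2$, as Lemma~\ref{l:two}(b) permits, and give every other part capacity $1$.

\begin{claim}\label{c:A}
$Z=E(v)$, $I=\{v\}$, $\sum_i\kappa_i\le3$ and $\psi(H)=\sum_i\psi_H(K_i)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:A}]
Every part has $\psi_H(K_i)\le15\kappa_i$, and $\sum_i\kappa_i\le|Z|-1$ by Lemma~\ref{l:hall}. In~\eqref{e:psi}, share the term $10b_Z$ among the inner vertices of degree $1$, at most $5$ to each. Then $v$ contributes $-44$, and every other inner vertex contributes at most $-44+2+5=-37$. Therefore
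\[
11\le\psi(H)\le197-38|Z|-37(|I|-1).
\]
Since $|Z|\ge4$, this gives $|Z|=4$ and $|I|=1$. The rest follows from~\eqref{e:psi}.
\end{proof}

By Claim~\ref{c:A}, every edge of $Z$ has total weight $4$ on the parts, and $1\le j\le3$. An atom $G$ supplied by Lemma~\ref{l:gadget} has fewer edges than $H$, and it is not special, by Lemma~\ref{l:gadget}(b) and Lemma~\ref{l:two}(b). Thus $\psi(G)\le10$, and every part $K$ satisfies
\begin{equation}\label{e:R4}
\begin{array}{l|cccccc}
\text{if $K$ rejects}&(2,2)&(2,3)&(2,4)&(3,3)&(3,3,3)&(3,3,4)\\ \hline
\text{then }\psi_H(K)\le&-11&-12&-23&-54&1&0
\end{array}
\end{equation}
The last two columns need no extra hypothesis, since a part that rejects $(3,3)$ satisfies a stronger bound.

\begin{claim}\label{c:B}
$j\ne3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:B}]
If $j=3$, then no part is special. By Lemma~\ref{l:heavy}, some part rejects $(2,2)$. Hence $\psi(H)\le-11+10+10=9$, a contradiction.
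\end{proof}

In the next two claims, when $j=2$, we let $z_1,z_2,z_3,z_4$ be the edges of $Z$, with weights $p\ge q\ge r\ge s$ on $K_1$. Their weights on $K_2$ are $4-p,4-q,4-r,4-s$. By Lemma~\ref{l:hall}, $z_3$ and $z_4$ meet $K_2$, and so $r\le3$.

\begin{claim}\label{c:C}
If $j=2$, then neither part is special.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:C}]
Suppose that $K_1$ is special. By Lemma~\ref{l:hall}, at least three edges meet $K_1$, so $r\ge1$. By Lemma~\ref{l:special},
\[
\psi_H(K_1)\ge\psi(K_1)-F(K_1)\ge9\qquad\text{and}\qquad\psi_H(K_2)\ge11-30=-19 .
\]
By~\eqref{e:R4}, $K_1$ does not reject $(3,3,3)$, and $K_2$ rejects neither $(2,4)$ nor $(3,3)$.

As $K_1$ absorbs $z_1,z_2$, the part $K_2$ does not absorb $z_3,z_4$. Hence $r\ge2$. As $K_2$ absorbs $z_4$, the part $K_1$ does not absorb $z_1,z_2,z_3$. Hence $r=2$. Since $K_2$ does not reject $(2,4)$, we have $s\ge1$.

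Now $K_1$ absorbs any two edges of $Z$, so $K_2$ absorbs no two. In particular, no vertex of $K_2$ lies in two edges of $Z$. If $q=2$, then the sets $z_4$ and $z_2\cup z_3$ show that $K_2$ rejects $(2,4)$. Thus $p\ge q\ge3$.

The part $K_2$ absorbs $z_3$, and it absorbs $z_4$. Therefore $K_1$ does not absorb the three sets $z_1$, $z_2$ and $z_3\cup z_4$. Since $K_1$ does not reject $(3,3,3)$, the set $z_3\cup z_4$ has only two vertices in $K_1$. So each of the $s$ vertices of $z_4$ in $K_1$ also lies in $z_3$, and has degree at most $2$ in $K_1$. This gives $F(K_1)\ge s$ and $\ell(K_1)\ge s$. By~\eqref{e:rel} and Lemma~\ref{l:special}, $\psi_H(K_1)\le30-8s$.

Finally, $K_2$ rejects $(2,4-s)$. By~\eqref{e:R4}, we get $\psi(H)\le22-12=10$ if $s=1$, and $\psi(H)\le14-11=3$ if $s=2$. Both are contradictions.
\end{proof}

\begin{claim}\label{c:D}
$j\ne2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:D}]
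Suppose that $j=2$. By Claim~\ref{c:C}, $\psi(K_i)\le10$ for both parts, and hence $\psi_H(K_i)\ge1$ for both. So neither part rejects $(2,2)$. If $q\ge2$ and $r\le2$, then $K_1$ absorbs $z_1,z_2$ and $K_2$ absorbs $z_3,z_4$, which is impossible. Thus one of the parts has three edges of weight at least $3$, and we may assume that it is $K_1$.

As $z_4$ meets $K_2$, the part $K_1$ does not absorb $z_1,z_2,z_3$. By~\eqref{e:R4}, it follows that $p=q=r=3$ and $\psi_H(K_1)=1$. Hence $\psi_H(K_2)=10$, and $\ell(K_2)=0$ by~\eqref{e:rel}. Since $\Delta(H)=4$, no vertex of $K_2$ lies in two edges of $Z$. In particular, $z_1\cup z_2$ has two vertices in $K_2$.

If $s\le2$, then $z_4$ is heavy on $K_2$. The part $K_1$ absorbs any two of $z_1,z_2,z_3$, so $K_2$ does not absorb the sets $z_1\cup z_2$ and $z_4$. If $s=3$, then $K_1$ absorbs any two edges of $Z$, so $K_2$ does not absorb the sets $z_1\cup z_2$ and $z_3\cup z_4$. In either case $K_2$ rejects $(2,2)$, a contradiction.
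\end{proof}

Let $Q$ be the set of vertices of degree $4$ in $H$, and let $N=|Q|$.

\begin{claim}\label{c:E}
Any two vertices of $Q$ lie in a common edge, and $N\ge15$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:E}]
The vertex $v\in Q$ was arbitrary. By Claims~\ref{c:A}, \ref{c:B} and~\ref{c:D}, the hypergraph $K=H-E(v)$ is an atom with $\psi(K)\ge\psi(H)\ge11$, and so it is special. Since $\Delta(K)\le3$, every other vertex of $Q$ shares an edge with $v$.

For $x\in V(K)$, let $t(x)$ be the number of edges containing both $x$ and $v$. Then $\sum_xt(x)=16$. The contribution of $x$ to $F(K)$ is $3-d_H(x)+t(x)$. This equals $t(x)-1$ if $x\in Q$, and it is at least $t(x)$ otherwise. Hence $16\le(N-1)+F(K)\le N+1$.
\end{proof}

We finish with the argument behind Fisher's inequality. Put $c(e)=|e\cap Q|\le5$ for each edge $e$, and let $M$ be the number of edges with $c(e)>0$. For distinct $u,v\in Q$, let $\lambda(u,v)\ge1$ be the number of edges containing both. For every $v\in Q$,
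\begin{equation}\label{e:fisher}
20\ge\sum_{e\ni v}c(e)=4+\sum_{u\in Q\setminus\{v\}}\lambda(u,v)\ge N+3\ge18 .
\end{equation}
Therefore $\sum_{u\in Q\setminus\{v\}}(\lambda(u,v)-1)\le17-N\le2$.

Let $A$ be the Gram matrix of the incidence vectors of the sets $E(v)$, $v\in Q$, and let $J$ be the all-ones matrix. The matrix $A-J$ has diagonal entries $3$, and its off-diagonal entries are nonnegative with row sums at most $2$. So $A-J$ is positive definite, and hence so is $A$. The $N$ incidence vectors are thus linearly independent, and $M\ge N$.

On the other hand, by~\eqref{e:fisher} the four numbers $c(e)$ with $e\ni v$ are at most $5$ and sum to at least $18$. Their reciprocals sum to at most $\frac35+\frac13=\frac{14}{15}$. Hence
\[
M=\sum_{v\in Q}\sum_{e\ni v}\frac1{c(e)}\le\frac{14}{15}N<N .
\]
This contradiction proves Theorem~\ref{t:key}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:sparse}}\label{S:main}

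\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $H$ be a counterexample with $n+m$ minimum. Then $H$ has no isolated vertex, is connected and is $\tau$-critical, so it is an atom. Deleting a vertex of degree at least $5$, together with its edges, lowers $n+m$ by at least $6$ and lowers $\tau$ by at most $1$. As $3\cdot6\ge16$, minimality gives $\Delta(H)\le4$. Hence $5m\le4n$.

If $H$ is special, then $\tau(H)=m/2$ by Lemma~\ref{l:special}, and $5m\le3n$. So $16\tau(H)=8m\le3(n+m)$, a contradiction. Otherwise $\psi(H)\le10$, by the definition of a special atom if $\Delta(H)\le3$ and by Theorem~\ref{t:key} if $\Delta(H)=4$. Therefore
\[
256\tau(H)\le44n+53m+10\le48(n+m)+10 .
\]
Thus the integer $16\tau(H)-3(n+m)$ is at most $10/16$, and so it is at most $0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
A counterexample with $n+m$ minimum is again an atom. It has maximum degree at most $3$, since $3+4\cdot4\ge18$. For such an atom, $3n+4m-18\tau=F+9f$. This is nonnegative by Lemma~\ref{l:gallai} and~\eqref{e:odd}, a contradiction.
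\end{proof}

\section{Closing Conjecture}\label{S:close}

Tuza's question is now answered for all $k\le5$. Two neighbouring problems are not settled here. First, Henning and Yeo~\cite{HeYe} conjectured that Theorem~\ref{t:HY} extends to $k=5$, that is, that $\tau(H)\le(n+m)/6$ for every $5$-uniform linear hypergraph. Theorem~\ref{t:main} gives only the constant $3/16$ in that case. The construction in Lemma~\ref{l:gadget} creates overlapping edges, so our induction does not stay within the class of linear hypergraphs.

Second, the value of $c_6$ remains unknown. Three $6$-edges on nine vertices, each vertex lying in two of them, show that $c_6\ge1/6$. We expect this familiar example to be extremal.

\begin{conj}\label{conj:six}
$c_6=1/6$.
\end{conj}

Conjecture~\ref{conj:six} would contain the Tuza--Vestergaard theorem~\cite{HeLoYe}, which states that every $3$-regular $6$-uniform hypergraph on $n$ vertices has a transversal of size at most $n/4$.

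\end{document}
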